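\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}

\title[Quasi-invariant hypersurfaces]{Quasi-invariant hypersurfaces in arbitrary codimension and on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F75, 32S65, 32J27}
\keywords{Foliations, quasi-invariant divisors, $p$-curvature}

\begin{document}

\begin{abstract}
We extend the Pereira--Spicer theorem on quasi-invariant hypersurfaces to foliations of arbitrary codimension, provided that the hypersurfaces have bounded degree or that the foliation is not $p$-closed for almost all primes. The unrestricted statement thus follows from the Ekedahl--Shepherd-Barron--Taylor conjecture. In codimension one, we extend the theorem to compact K\"ahler manifolds and show that it fails for compact complex manifolds.
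\end{abstract}

\maketitle

\section{Introduction}
An irreducible hypersurface $H$ of a projective manifold is \emph{quasi-invariant} by a singular holomorphic foliation $\F$ when it is not invariant and $\F_{|H}$ is algebraically integrable. The notion is due to Pereira and Spicer. Their main result \cite[Theorem A]{PS} says that a codimension one foliation on a projective manifold with infinitely many quasi-invariant hypersurfaces is algebraically integrable or is a rational pull-back of a foliation on a surface. This paper addresses the two restrictions in that statement: codimension one and projectivity.

\subsection{Statement of the main result}
Algebraically integrable foliations of positive dimension and pull-backs of foliations by curves have infinitely many quasi-invariant hypersurfaces. Our main result concerns all the other foliations. It makes no assumption on the singularities.

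\begin{THM}\label{THM:main}
Let $\F$ be a foliation of codimension $q$ on a projective manifold $X$. Assume that $\F$ is neither algebraically integrable nor the pull-back, by a dominant rational map, of a foliation by curves on a variety of dimension $q+1$. Then the following assertions hold.
\begin{enumerate}
\item Only finitely many hypersurfaces of any given degree are quasi-invariant by $\F$.
\item Unless $\F$ is $p$-closed for almost all primes, only finitely many hypersurfaces are quasi-invariant by $\F$.
\end{enumerate}
\end{THM}

Ekedahl, Shepherd-Barron and Taylor conjecture that a foliation which is $p$-closed for almost all primes is algebraically integrable \cite{ESBT}. See \cite{Bost} and \cite{Liu} for known cases. Their conjecture says that the exception in item (2) never occurs, so it implies the Pereira--Spicer theorem in every codimension. We have not been able to remove the exception unconditionally; see \S\ref{S:remarks}.

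\subsection{A version for K\"ahler manifolds}
Let $\F$ be a codimension one foliation on a compact complex manifold. We call a non-invariant irreducible hypersurface quasi-invariant if, on a resolution of it, $\F$ has a non-constant meromorphic first integral. Pereira suggests in \cite[\S6]{Per} that the theorem of \cite{PS} should hold for K\"ahler manifolds, and an extension to all compact complex manifolds is contemplated at the end of \cite[\S4]{PS}. The first is true and the second is false.

\begin{THM}\label{THM:kahler}
A codimension one foliation on a compact K\"ahler manifold with infinitely many quasi-invariant hypersurfaces has a non-constant meromorphic first integral, or is the pull-back of a foliation on a compact K\"ahler surface by a dominant meromorphic map.
\end{THM}

\begin{THM}\label{THM:example}
In every dimension $n\ge3$ there is a compact complex manifold carrying a codimension one foliation which has infinitely many quasi-invariant hypersurfaces, has no non-constant meromorphic first integral, and is not a meromorphic pull-back of a foliation on a compact complex surface.
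\end{THM}

The proof of Theorem \ref{THM:kahler} quotes \cite[Theorem A]{PS} for foliations that come from the algebraic reduction. No other argument here depends on that theorem.

\subsection{Methods}
The argument of \cite{PS} uses reduction of singularities for codimension one foliations on threefolds, a tool which is not available in our generality. Our substitute is Theorem \ref{T:fibres}. Its proof shows that a limit of branches of algebraic leaves defines a divisorial valuation. One step, Lemma \ref{L:puiseux}, adapts the Newton polygon argument of Grigoriev and Singer \cite{GS}.

Item (2) of Theorem \ref{THM:main} also uses the horizontality of the $p$-curvature, which goes back to Katz \cite{Katz}. The kernel of the $p$-curvature already appears in the positive characteristic theorem of \cite[\S5]{PS}. Lifting it to characteristic zero by means of a degree bound is an idea found in \cite{LPT}.

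\section{Foliations and first integrals}

\subsection{The algebraic part}\label{S:algpart}
Any foliation $\F$ on a projective manifold $X$ is the pull-back of a foliation under a dominant rational map $\phi:X\dashrightarrow Y$ with connected fibres, such that every irreducible subvariety tangent to $\F$ through a very general point lies in a fibre of $\phi$ \cite[\S2.3]{LPT}. The fibres of $\phi$ form the \emph{algebraic part} of $\F$. If $\dim\F=r$, then $\F$ belongs to one of the two classes excluded in Theorem \ref{THM:main} exactly when $X$ is covered by subvarieties of dimension $r-1$ tangent to $\F$.

\subsection{The Darboux--Jouanolou Theorem}\label{S:DJ}
We use it in the following form. If a collection of rational vector fields on a projective manifold, over an algebraically closed field of characteristic zero, has infinitely many common invariant hypersurfaces, then it has a common non-constant rational first integral \cite[Theorem 1.1]{CMS}. See also \cite[Theorem 2.1]{FM}.

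\subsection{Formal first integrals}
\begin{defn}
A foliation of codimension $c$ on $X$ is \emph{formally integrable along} an irreducible subvariety $Z$ if it has $c$ first integrals on the formal completion of $X$ along a dense Zariski open subset $Z^\circ\subset Z$, with linearly independent differentials at each point of $Z^\circ$.
\end{defn}

\begin{lemma}\label{L:formal}
If $T_Z+T_\F=T_X$ at the general point of $Z$ and $\F_{|Z}$ is algebraically integrable, then $\F$ is formally integrable along $Z$.
\end{lemma}
\begin{proof}
Near a general point of $Z$, complete equations $h_1,\dots,h_m$ of $Z$ by functions $x_k$ so that the $dh_j$ and $dx_k$ restrict to a basis of $T_\F^*$. The dual basis $w_j,w'_k$ of $T_\F$ consists of commuting vector fields. Let $g$ be a function whose restriction to $Z$ is a first integral of $\F_{|Z}$. The series
\[
\hat g=\sum_\alpha \frac{(-h)^\alpha}{\alpha!}\,w^\alpha(g)
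\]
agrees with $g$ on $Z$ and is killed by the $w_j$. Each $w'_k(\hat g)$ is killed by the $w_j$ and vanishes on $Z$, so it is zero. Apply this to a complete set of independent first integrals of $\F_{|Z}$.
\end{proof}

\subsection{Reduction modulo primes}\label{S:modp}
Spread $(X,\F)$ out over a finitely generated ring $R\subset\C$. The foliation is \emph{$p$-closed for almost all primes} if, at every closed point of some dense open subset of $\operatorname{Spec}R$, the reduction of $T_\F$ is stable under $p$-th powers, where $p$ is the residue characteristic. Otherwise the closed points where stability fails are Zariski dense, and this remains so when $R$ is enlarged. In characteristic $p$ the map $v\mapsto v^p \bmod T_\F$ is additive on $T_\F$ and satisfies $(av)^p\equiv a^pv^p$.

\section{Formal integrability along fibres}

\begin{theorem}\label{T:fibres}
Let $\G$ be a foliation on a projective manifold $X$, tangent to the fibres of a dominant rational map $\pi:X\dashrightarrow B$ with irreducible general fibre. If $\G$ is formally integrable along the fibre $X_b$ for all $b$ in a Zariski dense subset $S\subset B$, then $\G$ is algebraically integrable.
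\end{theorem}

\subsection{Reduction to dimension one}
We may assume that $\pi$ is a morphism, that $S$ is countable and that $\dim\G\ge1$. We may also discard from $S$ the points of any proper closed subset of $B$.

Let $X'$ be a very general complete intersection of codimension $\dim\G-1$. For every $b\in S$ it is transverse to $\G$ at the general point of $X'\cap X_b$. Hence $\G_{|X'}$ is a foliation by curves satisfying the hypothesis. If it is algebraically integrable, its very general leaves are tangent to the algebraic part of $\G$. Since $X'$ is general, these leaves point in a general direction of $T_\G$, so the algebraic part is all of $\G$.

We therefore assume $\dim\G=1$, and put $K=\C(X)$, $c=\dim X-1$ and $d=\dim B$.

\subsection{Charts}
For $b\in S$, let $\widehat\OO_b$ be the completed local ring of $X$ at the generic point of $X_b$. It contains first integrals $u_1,\dots,u_c$ with independent differentials, and we can take $u_1,\dots,u_d$ to be coordinates of $B$ centred at $b$. For $j>d$ put $g_j=u_j|_{X_b}$. Let $k_b$ be the algebraic closure of $\C(g_{d+1},\dots,g_c)$. Let $C_b$ be the smooth projective curve over $k_b$ with function field $k_b\cdot\C(X_b)$. It is the generic leaf of $\G$ in $X_b$.

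A \emph{chart} is a smooth affine variety $U$ with function field $K$ on which $\G$ is regular and $\pi$ is a morphism. A pair $(b,P)$, with $b\in S$ and $P\in C_b(k_b)$, is \emph{centred in} $U$ if every element of $\OO(U)$ is regular at the generic point of $X_b$ and restricts to a function regular at $P$.

\begin{proposition}\label{P:charts}
There are finitely many charts and a proper closed subset $B_0\subset B$ such that every pair $(b,P)$ with $b\notin B_0$ is centred in one of these charts.
\end{proposition}

Suppose not. Then there is an ultrafilter on the set of pairs such that, for each chart $U$ and each proper closed $B_0\subset B$, almost every pair has $b\notin B_0$ and is not centred in $U$.

Let $L$ be the ultraproduct of the completions of the fields $k_b(C_b)$ at the points $P$. It has a valuation $\nu$, with ring $\OO_L$ and maximal ideal $\m$. Its residue field is the ultraproduct $k$ of the $k_b$, and we write $\bar a$ for the residue of $a\in\OO_L$. Restriction to the fibres embeds $K$ in $L$.

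Coordinate rings are finitely generated. So we will have a contradiction once we find a chart $U$ with $\OO(U)\subset\OO_L$.

\subsection{The limit valuation}
If $\nu$ is trivial on $K$, any chart will do. Otherwise fix $x\in K$ with $\nu(x)>0$, and normalize $\nu(x)=1$. Almost every factor of $L$ has the form $k_b(\!(x^{1/e})\!)$, with $e$ depending on the pair. Thus elements of $L$ have coefficients in $k$ and exponents in the ultrapower ${}^*\Q\subset k$. Note that ${}^*\Q\cap\C=\Q$.

Let $\delta$ be the rational vector field tangent to $\G$ with $\delta x=x$. It acts on $L$ as $x\,d/dx$, with field of constants $k$, and
\begin{equation}\label{E:log}
\delta a/a\in\OO_L,\qquad \overline{\delta a/a}=\nu(a)\qquad (a\in L^\times).
\end{equation}
In particular $\delta\OO_L\subset\m$.

For almost every pair, $x,u_1,\dots,u_c$ are coordinates in $\widehat\OO_b$, and the derivations $\partial_j=\partial/\partial u_j$ commute with $\delta$. Applying $\partial_j$ and restricting to $X_b$ gives derivations $\xi_1,\dots,\xi_c:K\to L$. They kill $x$, commute with $\delta$, and are linearly independent over $L$. For $j>d$, the derivation $\xi_j$ extends to $L$: it is $\partial/\partial g_j$ acting on coefficients.

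Choose a transcendence basis $y_1,\dots,y_c\in K\cap\OO_L$ of $K$ over $\C(x)$. Let $K'\subset L$ be the field generated by $K$ and the elements $\xi_jy_l$. It is stable under $\delta$, because
\begin{equation}\label{E:var}
\delta(\xi_jy_l)=\sum_i\frac{\partial(\delta y_l)}{\partial y_i}\,\xi_jy_i .
\end{equation}

\begin{lemma}\label{L:rational}
We have $\nu(K'^\times)\subset\Q$.
\end{lemma}
\begin{proof}
We first check that $M=\Omega_{K'/\C(x)}\otimes_{K'} L$ has a basis killed by $\delta$. Let $A=K[z_{jl}]$ be a polynomial ring, with $\delta$ extended by the formula \eqref{E:var} so that $z_{jl}\mapsto\xi_jy_l$ is equivariant. The $\C(x)$-derivations $A\to L$ form a space of dimension $c+c^2$. It has the following basis, whose members commute with $\delta$:
\begin{itemize}
\item the $\xi_i$, extended by sending $z_{jl}$ to the restriction of $\partial_i\partial_jy_l$;
\item for each $(i,j)$, the $K$-linear derivation sending $z_{jl}$ to $\xi_iy_l$ for all $l$, and the other variables to zero.
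\end{itemize}
So $\Omega_{A/\C(x)}\otimes_A L$ is a trivial differential module, and so is its quotient $M$.

Suppose that $\varphi\in K'^\times$ has $\nu(\varphi)\notin\Q$. By \eqref{E:log}, the residue of $\lambda=\delta\varphi/\varphi$ is transcendental over $\C$. Put $\alpha=d\varphi/\varphi\in M$, so that $\delta\alpha=d\lambda$. Let
\begin{equation}\label{E:ode}
\delta^m\alpha+a_1\delta^{m-1}\alpha+\dots+a_m\alpha=0,\qquad a_i\in L,
\end{equation}
be the shortest such relation, and set $a_0=1$.

The coordinates of $\alpha$ in a basis killed by $\delta$ span over $k$ the solution space of the operator $\sum a_i\delta^{m-i}$. By the Wronskian criterion this space has dimension $m$. It has a basis $f_1,\dots,f_m$ with distinct valuations $t_1,\dots,t_m$. The operator has the right factor $\delta-\delta f_1/f_1$, and by \eqref{E:log} this factor preserves the valuations of $f_2,\dots,f_m$. By induction the operator is a product of factors $\delta-b_i$ with $b_i\in\OO_L$ and $\bar b_i=t_i$. Since $\delta\OO_L\subset\m$, we get $a_i\in\OO_L$, and
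\begin{equation}\label{E:simple}
\sum\bar a_iT^{m-i}=\prod(T-t_i)\quad\text{has simple roots.}
\end{equation}

Let $\Psi$ consist of $x$, $\varphi$ and the non-zero elements among $\delta\lambda,\dots,\delta^m\lambda$. Take a smooth projective model of $K'$ on which $\lambda$ is a morphism to $\PP^1$ and the divisors of the elements of $\Psi$ are supported on a simple normal crossing divisor. The function $\lambda$ is non-constant on the centre of $\nu$. So, at the generic point of that centre, there are \'etale coordinates which include $\lambda$ and equations for the components of the divisor. The coordinate field $D_0=\partial/\partial\lambda$ satisfies $D_0\psi/\psi\in\OO_L$ for all $\psi\in\Psi$. By \eqref{E:log}, the same holds for $D=D_0-(D_0x/x)\delta$. Moreover $Dx=0$ and $D\lambda\equiv1\bmod\m$. As $\delta^j\lambda\in\m$ for $j\geq1$, we obtain
\[
\alpha(D)\in\OO_L,\qquad(\delta\alpha)(D)\equiv1 \bmod \m,\qquad(\delta^j\alpha)(D)\in\m\quad(2\le j\le m+1).
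\]
In particular $m\ge1$. Applying $\delta$ to \eqref{E:ode} and evaluating on $D$ gives $\bar a_m=0$. Evaluating \eqref{E:ode} itself then gives $\bar a_{m-1}=0$. This contradicts $a_0=1$ if $m=1$, and \eqref{E:simple} if $m\ge2$.
\end{proof}

Call an element of ${}^*\Q$ \emph{bounded} if it lies between two ordinary integers.

\begin{lemma}\label{L:puiseux}
For each $y\in K\cap\OO_L$ there is an integer $m\ge1$ such that all bounded exponents of $y$ lie in $\frac1m\Z$.
\end{lemma}
\begin{proof}
Choose $Q\ne0$ in $\C[x][Y_0,\dots,Y_N]$ with $Q(y)=0$, where $Q(y)$ stands for $Q(y,\delta y,\dots,\delta^Ny)$. For a multi-index $\beta$ put $Q_\beta=\partial^\beta Q/\beta!$ and $Q_{\beta,j}=\partial Q_\beta/\partial Y_j$.

When the $Q_{\beta,j}(y)$ are not all zero, let $u_\beta$ be the least of their valuations. Let $I_\beta(T)=\sum_j\ell_jT^j\neq0$, where $\ell_j$ is the coefficient of $x^{u_\beta}$ in $Q_{\beta,j}(y)$. By Lemma \ref{L:rational} we can choose $m$ so that $\frac1m\Z$ contains the valuations of all the non-zero $Q_\beta(y)$ and all the roots in $\Q$ of all the $I_\beta$.

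Suppose that $y$ has a least exponent $\tau$ outside $\frac1m{}^*\Z$, and that $\tau$ is bounded. (If $y$ has an exponent outside $\frac1m{}^*\Z$, it has a least one, as one sees in each factor.) Write $y=g+h$, where $g\in k[x^{1/m}]$ and $h=ax^\tau+\cdots$ with $a\ne0$. The product of the operators $\delta-t$, over the finitely many $t\in\frac1m\Z$ with $0\le t<\tau$, sends $y$ to an element of $K$ of valuation $\tau$. Hence $\tau\in\Q$.

Let $w$ be the minimum of $\nu(Q_\gamma(g))+|\gamma|\tau$ over all $\gamma$. Let $s$ be the greatest length of a multi-index attaining it, and put $u=w-s\tau\in\frac1m\Z$. Taylor's formula for $Q(g+h)=0$ shows that $s\ge1$. Choose $\beta$ of length $s-1$ by lowering one entry of a minimizing multi-index of length $s$.

By the maximality of $s$, each $Q_{\beta,j}(y)$ differs from $Q_{\beta,j}(g)$ by terms of valuation greater than $u$. Thus $u_\beta=u$. For the same reason,
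\[
Q_\beta(y)=Q_\beta(g)+\sum_jQ_{\beta,j}(g)\,\delta^jh+(\text{terms of valuation}>u+\tau).
\]
The valuation of $Q_\beta(g)$ is at least $u+\tau$. It cannot equal $u+\tau$, which is not in $\frac1m\Z$. Therefore
\[
Q_\beta(y)=a\,I_\beta(\tau)\,x^{u+\tau}+(\text{terms of valuation}>u+\tau).
\]
So either $I_\beta(\tau)=0$ or $\nu(Q_\beta(y))=u+\tau$. In both cases $\tau\in\frac1m\Z$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{P:charts}}
Let $\kappa\subset k$ be the residue field of $\nu_{|K}$. Let $\mathfrak p\subset\OO_L$ be the ideal of elements whose valuation exceeds every ordinary integer. Choose $m$ as in Lemma \ref{L:puiseux} for all the $y_l$, and let $y_{l,t}$ be the coefficient of $x^t$ in $y_l$, for $t\in\frac1m\Z_{\ge0}$.

Put $P_t(T)=\prod(T-t')$, the product over $t'\in\frac1m\Z$ with $0\le t'<t$. The element $(P_t(\delta)y_l)^m/x^{mt}$ of $K$ has residue $(P_t(t)y_{l,t})^m$. So each $y_{l,t}$ is algebraic over $\kappa$.

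The matrix $(\xi_jy_l)$, with $d<j\le c$ and $1\le l\le c$, has rank $c-d$ and entries in $K'\cap\OO_L$. By Lemma \ref{L:rational}, one of its maximal minors is not in $\mathfrak p$. If a non-trivial $k$-linear combination of $\xi_{d+1},\dots,\xi_c$ killed all the $y_{l,t}$, it would send every $y_l$ into $\mathfrak p$, and all these minors would lie in $\mathfrak p$. Hence $\xi_{d+1},\dots,\xi_c$ restrict to linearly independent derivations $\kappa\to k$. They vanish on $\C(B)$, which embeds in $\kappa$. It follows that
\[
\operatorname{trdeg}_\C\kappa\ge d+(c-d)=\dim X-1 .
\]

Thus $\nu_{|K}$ is the valuation of a prime divisor $E$ on some smooth model, and $E$ dominates $B$. Let $z$ be a local equation of $E$. By \eqref{E:log}, the vector field $\delta/z$ is regular at the generic point of $E$ and sends $z$ to a unit. A small affine neighbourhood $U$ of that point is therefore a chart, and $\OO(U)\subset\OO_L$. \qed

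\subsection{Proof of Theorem \ref{T:fibres}}
Let $U_1,\dots,U_s$ be the charts of Proposition \ref{P:charts}. Only finitely many prime divisors of the $U_i$ fail to be divisors on $X$. Take a smooth projective model $X'\to X$ on which they all appear. Each $U_i\dashrightarrow X'$ is then an open immersion outside a closed set $N_i$ of codimension at least two. Fix $b\in S\setminus B_0$ such that each $N_i$ meets the fibre over $b$ in codimension at least two.

The preimages of the charts cover $C_b$. Hence they cover the normalization $C$ of the closure of a general leaf in $X_b$. Since $\G$ is regular on $U_i$ and has dimension one, a very general leaf in $X_b$ misses $N_i$. So $C$ maps to the regular locus of $\G$ on $X'$, where it is a compact leaf.

The formal first integrals are single-valued along the complement of a finite subset of $C$. The holonomy maps of $C$ therefore have the Taylor series of the identity, and are trivial. By Reeb stability an open subset of $X'$ is filled by compact leaves, and \S\ref{S:algpart} concludes the proof. \qed

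\section{Proof of Theorem \ref{THM:main}}
Put $r=\dim\F\ge2$. In each case we assume that the finiteness assertion fails, and we cover $X$ by subvarieties of dimension $r-1$ tangent to $\F$.

\subsection{Hypersurfaces of bounded degree}
Suppose that infinitely many quasi-invariant hypersurfaces have the same degree. Let $B$ be a positive-dimensional irreducible component of the Zariski closure of the corresponding points in the Chow variety. Let $\pi:\mathcal H\to B$ be a resolution of the universal family, and $e:\mathcal H\to X$ the evaluation map, which is dominant.

For a Zariski dense set of $b\in B$, the map $e$ sends $\mathcal H_b$ birationally onto a quasi-invariant hypersurface. That hypersurface is not invariant, so $e^*\F$ still has codimension $q$ on $\mathcal H_b$. In other words, $e^*\F$ is generically transverse to $\mathcal H_b$. Hence $\G=e^*\F\cap\ker d\pi$ has dimension $r-1$.

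Lemma \ref{L:formal} gives $q$ formal first integrals of $e^*\F$ along $\mathcal H_b$. Together with coordinates on $B$, they show that $\G$ is formally integrable along $\mathcal H_b$. By Theorem \ref{T:fibres}, $\G$ is algebraically integrable. The images of its leaves are the required subvarieties. This proves item (1).

\subsection{The $p$-curvature along a quasi-invariant hypersurface}
Embed $X$ in a projective space so that the complement $U$ of a hyperplane section $D$ has \'etale coordinates $x_1,\dots,x_r,y_1,\dots,y_q$, and $T_{\F|U}$ has a basis $v_1,\dots,v_r$ dual to the $dx_j$. The $v_j$ commute. In characteristic $p$ set
\[
b_{jl}=v_j^p(y_l).
\]
As $v_j^p$ kills every $x_k$, the reduction of $\F$ is $p$-closed exactly when all the $b_{jl}$ vanish.

Let $H$ be a quasi-invariant hypersurface meeting $U$. Let $h$ be an equation of $H$ at its generic point, and put $a_j=v_j(h)$. Some $a_j$ is a unit there, because $H$ is not invariant.

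\begin{lemma}\label{L:orderp}
Modulo a general closed point of a ring of definition, there are $\beta_l\in\OO_{X,H}$ such that $b_{jl}\equiv a_j^p\beta_l \bmod h^p$ for all $j$ and $l$.
\end{lemma}
\begin{proof}
Say that $a_1$ is a unit. Put $w=v_1/a_1$, and $w_j=v_j-a_jw$ for $j\ge2$. These vector fields form the basis of $T_\F$ dual to $dh,dx_2,\dots,dx_r$, so they commute.

Let $g_1,\dots,g_q$ be independent rational first integrals of $\F_{|H}$. With $x_2,\dots,x_r$ they form \'etale coordinates at the generic point of $H$, and they still do so in a general reduction. The vector field $w_j^p$ is tangent to $H$ and kills these coordinates. Hence $w_j^p(\OO_{X,H})\subset(h)$.

For $\varphi\in\OO_{X,H}$ and every $i\ge0$ we then have $w^i(w_j^p\varphi)=w_j^p(w^i\varphi)\in(h)$. Since $w(h)=1$, this forces $w_j^p\varphi\in(h^p)$.

By \S\ref{S:modp}, $v_j^p\equiv a_j^pw^p+w_j^p \bmod T_\F$, where we set $w_1=0$. Now apply the form $\eta_l=dy_l-\sum_kv_k(y_l)\,dx_k$, which kills $T_\F$. This gives the lemma with $\beta_l=\eta_l(w^p)$.
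\end{proof}

\subsection{A subfoliation in characteristic zero}
Put $A_m=H^0(X,\OO_X(mD))\subset\OO(U)$ and $\Delta=\deg X$. Choose $c$ such that $y_l\in A_c$, and such that the $v_j$ and the coordinate vector fields $\partial_i$ send $A_m$ to $A_{m+c}$ for all $m$. After spreading out, the same holds in the reductions. Thus $b_{jl}\in A_{2cp}$. Set $e=2c\Delta$.

\begin{lemma}\label{L:lift}
Assume that $\F$ is not $p$-closed for almost all primes. Then there is a non-zero tuple $(f_1,\dots,f_r)\in A_e^{\oplus r}$ such that every quasi-invariant $H$ meeting $U$ and of degree greater than $5c\Delta$ satisfies
\begin{equation}\label{E:linear}
(f_jv_k-f_kv_j)(h)=0\ \text{ on } H,\qquad\text{for all } j,k.
\end{equation}
\end{lemma}
\begin{proof}
These are linear conditions on a finite-dimensional space. So it suffices to treat a non-empty finite set of hypersurfaces, and to find a non-zero solution modulo a Zariski dense set of closed points. Take a closed point where $\F$ is not $p$-closed. We may take it so general that the hypersurfaces stay geometrically integral and Lemma \ref{L:orderp} applies to each of them. Work over the algebraic closure of the residue field. Fix $l$ such that the $b_j:=b_{jl}$ are not all zero, and fix $k$ with $b_k\neq0$.

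A non-zero element of $A_{5cp}$ cannot vanish to order $p$ along a hypersurface of degree greater than $5c\Delta$. By Lemma \ref{L:orderp}, the elements $b_k\partial_ib_j-b_j\partial_ib_k$ of $A_{5cp}$ are divisible by $h^p$. They are therefore zero, and $b_j/b_k=\varphi_j^p$ for some rational functions $\varphi_j$.

View $b_k$ as a section of $\OO_X(2cpD)$. The poles of all the $\varphi_j$ are bounded by $1/p$ times its zero divisor, hence by an effective divisor of degree at most $e$. A subvariety of degree $m$ is cut out set-theoretically by forms of degree $m$. So some non-zero $f_k\in A_e$ vanishes on this divisor, with multiplicities. Then $f_j=\varphi_jf_k$ lies in $A_e$ for every $j$.

Finally, consider one of our hypersurfaces $H$. As $b_k$ is not divisible by $h^p$, neither is $\beta_l$. Lemma \ref{L:orderp} then gives $(b_1:\dots:b_r)=(a_1^p:\dots:a_r^p)$ at the generic point of $H$. Taking $p$-th roots yields \eqref{E:linear}.
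\end{proof}

\subsection{Proof of item (2)}
Suppose that $\F$ is not $p$-closed for almost all primes and has infinitely many quasi-invariant hypersurfaces. By item (1), all but finitely many of them satisfy \eqref{E:linear}. The vector fields $f_jv_k-f_kv_j$ span a distribution $\G\subset T_\F$ of rank $r-1$, and they leave these hypersurfaces invariant.

Let $\pi:X\dashrightarrow B$ correspond to the field of rational first integrals of $\G$, which is algebraically closed in $\C(X)$. On the geometric generic fibre of $\pi$, the distribution $\G$ has no non-constant first integral. By \S\ref{S:DJ}, only finitely many of our hypersurfaces dominate $B$. Discarding finitely many more, we may assume that each $H$ is the preimage of a prime divisor $B_H\subset B$, and that $\pi$ is smooth at the generic point of $H$.

Let $t\in\C(B)$ be a local equation of $B_H$. Since $H$ is not invariant, $dt$ does not vanish on $T_\F$ at the generic point of $H$. Hence $\G=\F\cap\ker dt$ is a foliation of codimension $q+1$. The function $t$ and the $q$ formal first integrals of $\F$ given by Lemma \ref{L:formal} show that $\G$ is formally integrable along $H$. It is therefore formally integrable along $X_b$ for general $b\in B_H$. As $H$ varies, these points are Zariski dense in $B$. By Theorem \ref{T:fibres}, the leaves of $\G$ are algebraic, and they have dimension $r-1$. \qed

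\subsection{Remarks on the assumptions of Theorem \ref{THM:main}}\label{S:remarks}
Non-invariance cannot be dropped. The vector fields $x\partial_x+\lambda y\partial_y$ and $z\partial_z+\lambda w\partial_w$ generate a foliation on $\C^5$ with trivial algebraic part, which is algebraically integrable on each hyperplane $\lambda=\text{constant}\in\Q$. For the same reason, formal integrability in Theorem \ref{T:fibres} cannot be weakened to integrability on the fibres.

The case we leave open is that of hypersurfaces of unbounded degree for a foliation which is $p$-closed for almost all primes. One would like to use intersection theory on a leaf, as in \cite[\S4]{PS}. The difficulty is that finitely many quasi-invariant hypersurfaces might cut the leaf along an infinite connected chain of compact subvarieties. In the arXiv version of \cite{PS} these connected components are taken to be compact. We do not know how to prove that they are, even for $q=1$, and the proof above avoids the question.

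\section{K\"ahler manifolds}

\subsection{Quotients along the fibres}
\begin{proposition}\label{P:kahler}
Let $f:X\to V$ be a surjective holomorphic map with connected fibres from a compact K\"ahler manifold to a projective manifold. Let $\F$ be a codimension one foliation on $X$ which is not tangent to the general fibre. Assume that infinitely many quasi-invariant hypersurfaces do not dominate $V$. Then $f$ factors as $X\dashrightarrow Y\to V$, where $Y$ is a compact K\"ahler manifold of dimension $\dim V+1$, the first map has connected fibres, and $\F$ is the pull-back of a foliation on $Y$.
\end{proposition}
\begin{proof}
We may assume that the fibres have dimension at least two. Put $\G=\F\cap\ker df$. Let $\mathcal D$ be the closure, in the Douady space of $X$, of the set of reduced $\G$-invariant divisors in smooth fibres of $f$. It has countably many irreducible components. Each of them is compact and bimeromorphic to a K\"ahler manifold \cite{Fuj}.

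It suffices to find a component whose general member is irreducible and whose members cover $X$. Indeed, a general point then lies on exactly one member, the closure of its $\G$-leaf. This defines $X\dashrightarrow Y$, and $\F$ descends because the fibres are connected and tangent to $\F$.

By countability, it is enough to do this over a very general complete intersection curve in $V$. So we assume that $V$ is a curve, and put $n=\dim X$. Infinitely many smooth fibres $X_v$ then have a first integral $g$, which we take to be a meromorphic map onto a curve with irreducible general fibre.

We claim that, for all but finitely many of these $v$, a very general fibre $S$ of $g$ extends to an $\F$-invariant divisor on the formal completion of $X$ along $X_v$.

\smallskip
\emph{Step 1: away from the indeterminacy locus.}
Let $\omega$ be a local generator of $N^*_\F$. Let $T$ be a prime divisor dominating $V$ along which $\omega\wedge df=0$. At a general point of $T$, a local submersive first integral of $\F$ is constant on the fibres of $f_{|T}$. Hence, for all but finitely many $v$, the divisorial zeros of $\omega_{|X_v}$ are invariant by $\F_{|X_v}$. They therefore lie in fibres of $g$.

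Consequently, wherever $g$ is holomorphic, $S$ is smooth and $\F$ is regular and transverse to $X_v$ along $S$. There $S$ has a unique invariant extension, namely the leaf through it.

\smallskip
\emph{Step 2: generic reduction of singularities.}
Let $Z$ be the union of the codimension two components of $\operatorname{sing}(\G)$ that dominate $V$. The indeterminacy locus of $g$ has pure codimension two in $X_v$. So it lies in $Z$, for all but finitely many $v$.

Cover $Z$ by finitely many small open sets $\Omega$. On each of them choose a general map $\rho=(f,\rho_2,\dots,\rho_{n-2})$ which is finite on $Z\cap\Omega$. Near a general point of $Z$, the fibres of $\rho$ are smooth surfaces on which $\F$ induces foliations by curves.

Apply Seidenberg's theorem \cite{Sei} over the field of meromorphic germs on each branch of $Z$. Taking $\Omega$ small enough, we obtain a nowhere dense analytic set $W\subset Z\cap\Omega$ with finitely many components, and a finite sequence of blow-ups of $\Omega\setminus W$ with smooth centres \'etale over $Z\setminus W$. After these blow-ups, the singular points over $Z$ on the fibres of $\rho$ have non-nilpotent linear part. Along each component of the locus of such points, the eigenvalue ratio $\lambda$ is either non-constant or a constant outside $\Q_{>0}$.

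In fact $\lambda$ is constant. Otherwise, restrict to a disc in the base of $\rho$ on which $\lambda$ varies and is not real. By Poincar\'e's linearization theorem with a parameter $\tau$, the foliation $\F$ is defined over this disc by
\[
\frac{dy}{y}-\lambda(\tau)\frac{dx}{x}+b\,d\tau
\]
with $b$ meromorphic. Integrability reads $(x\partial_x+\lambda y\partial_y)(b)=-\lambda'(\tau)$. For general $\tau$, the polar curves of $b$ through the origin are thus invariant, so they lie in $xy=0$. The constant term of the Laurent expansion in $x,y$ then gives $\lambda'=0$, a contradiction.

\smallskip
\emph{Step 3: extension.}
For all but finitely many $v$, the set $W\cap X_v$ has codimension at least three in $X_v$, and Step 1 applies on the blown-up spaces as well. The singularities left by Step 2 have at most two separatrices. So the lift of $g$ has no indeterminacy on a general fibre of $\rho$. Its indeterminacy locus therefore lies over an analytic subset $W_1$ of $(X_v\cap\Omega)\setminus W$ of codimension at least three.

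Step 1 extends the strict transform of $S$ away from the preimage of $W\cup W_1$. Pushing forward extends $S$ away from $W\cup W_1$.

If $\Sigma$ is an analytic subset of codimension at least three in a polydisc $P\subset X_v$, then $H^1(P\setminus\Sigma,\OO)=0$ \cite{Sch}. The line bundle $\OO(S)$ is trivial on $P$. By induction, an extension of $S$ to any infinitesimal neighbourhood of $P\setminus\Sigma$ therefore has a global equation. This equation extends across $\Sigma$ by Hartogs' theorem. Applying this first to $W_1$ and then to $W$ extends $S$ over all of $X_v\cap\Omega$. The local extensions are unique, so they glue. This proves the claim.

\smallskip
Fix one $v$ as in the claim. Each of uncountably many points $[S]$ lies on a formal section of $\mathcal D\to V$, and hence on a component dominating $V$. Some such component contains infinitely many of them. Its general member is irreducible, so the union of its members is an irreducible analytic set. This set contains $X_v$ and dominates $V$, so it equals $X$.
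\end{proof}

\subsection{Proof of Theorem \ref{THM:kahler}}
After blowing up, we may assume that the algebraic reduction $f:X\to V$ is holomorphic, with $V$ a projective manifold. Only finitely many hypersurfaces of $X$ dominate $V$ \cite{FF}. So infinitely many quasi-invariant hypersurfaces $H_i$ are the preimages of distinct prime divisors $V_i\subset V$, over whose general points $f$ is smooth.

Suppose first that $\F$ is tangent to the fibres of $f$. Then it comes from a foliation on $V$ for which the $V_i$ are quasi-invariant, and \cite[Theorem A]{PS} applies.

Otherwise, Proposition \ref{P:kahler} gives a fibration in curves $Y\to V$ and a foliation $\F_Y$ inducing $\F$. All meromorphic functions on $Y$ come from $V$. By Grauert's direct image theorem and GAGA, every line bundle on $Y$ has degree zero on the general fibre $E$. Hence $E$ is elliptic, and the tangency divisor of $\F_Y$ with the fibres does not dominate $V$. Over a dense Zariski open subset of $V$, the foliation $\F_Y$ thus makes $Y$ a locally trivial bundle. Its monodromy on $H^1(E,\Z)$ is finite.

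Let $V'\to V$ be a finite Galois cover killing this monodromy, and let $Y'$ be a K\"ahler model of $Y\times_VV'$. By the global invariant cycle theorem, $H^1(Y',\Q)\to H^1(E,\Q)$ is onto. So $E$ has non-constant image in the Albanese torus $A$ of $Y'$. Since $Y'$, like $Y$, is not Moishezon, $A$ is not projective.

For all but finitely many $i$, the first integral on $H_i$ is non-constant on the fibres of $f$ and descends to the preimage of $V_i$ in $Y$. Therefore the hypersurfaces of $Y'$ dominating $V_i$ are Moishezon, and each of them generates an abelian subvariety of $A$. The sum $A_0$ of these subvarieties is an abelian variety, so $A_0\ne A$.

The non-constant map $Y'\to A/A_0$ contracts infinitely many hypersurfaces to points, so its image is a curve. It also contracts $E$. We obtain a fibration of $V'$ over a curve, and all but finitely many components of the preimages of the $V_i$ are fibres of it. This set of divisors is Galois stable, and infinitely many fibres determine a fibration. The fibration therefore descends to a map $V\dashrightarrow C$ onto a curve, contracting infinitely many $V_i$.

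After a further blow-up and a Stein factorization, $X\to C$ has infinitely many quasi-invariant fibres. A second application of Proposition \ref{P:kahler} shows that $\F$ comes from a compact K\"ahler surface. \qed

\subsection{Proof of Theorem \ref{THM:example}}
Let $V$ be the blow-up of $\PP^{n-1}$ at a point $o$. Let $P$ be the exceptional divisor, and $s$ the canonical section of $\OO_V(P)$. Let $X$ be the quotient of the complement of the zero section of $\OO_V(P)$ by multiplication by $2$. It is a compact bundle $\pi:X\to V$ with fibre $E=\C^*/2^{\Z}$.

For $z$ in the total space of $\OO_V(P)$, the closed form $d\log(z/s)$ descends to $X$ and defines a foliation $\F$. The section $s$ identifies $\pi^{-1}(V\setminus P)$ with $(V\setminus P)\times E$, and the leaves there are the sets $L_e=(V\setminus P)\times\{e\}$. So $W\times E$ is quasi-invariant for every irreducible hypersurface $W\subset\PP^{n-1}$ missing $o$.

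Near $P$, the leaf $L_e$ is given by $z=as$ modulo $2^\Z$, for a constant $a\neq0$. It therefore accumulates on all of the hypersurface $\pi^{-1}(P)$. Thus $L_e$ lies in no analytic hypersurface of $X$. In particular $\F$ has no non-constant meromorphic first integral.

Suppose that $\F=\psi^*\G$ for a dominant meromorphic map $\psi$ to a compact surface. Then $\psi$ has rank one on a general $L_e$. Since $n\ge3$, it does not contract $W\times\{e\}$ for a general hyperplane $W$. The image of $W\times\{e\}$ is thus a compact $\G$-invariant curve. The preimage of this curve contains an analytic hypersurface through $L_e$, a contradiction. \qed

\begin{thebibliography}{ESBT}
\bibitem[Bo]{Bost} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001).
\bibitem[CMS]{CMS} M. Corr\^ea, L. G. Maza and M. G. Soares, \emph{Hypersurfaces invariant by Pfaff systems}, arXiv:1308.3251.
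\bibitem[ESBT]{ESBT} T. Ekedahl, N. I. Shepherd-Barron and R. Taylor, \emph{A conjecture on the existence of compact leaves of algebraic foliations}, preprint (1999).
\bibitem[FF]{FF} G. Fischer and O. Forster, \emph{Ein Endlichkeitssatz f\"ur Hyperfl\"achen auf kompakten komplexen R\"aumen}, J. Reine Angew. Math. 306 (1979).
\bibitem[FM]{FM} J. Freitag and R. Moosa, \emph{Finiteness theorems on hypersurfaces in partial differential-algebraic geometry}, arXiv:1606.08492.
\bibitem[Fu]{Fuj} A. Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. RIMS 14 (1978); \emph{On the Douady space of a compact complex space in the category $\mathcal C$}, Nagoya Math. J. 85 (1982).
\bibitem[GS]{GS} D. Yu. Grigoriev and M. F. Singer, \emph{Solving ordinary differential equations in terms of series with real exponents}, Trans. Amer. Math. Soc. 327 (1991).
\bibitem[Ka]{Katz} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES 39 (1970).
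\bibitem[Li]{Liu} Y. Liu, \emph{Algebraic integrability of $p$-closed corank one foliations}, arXiv:2611.39254.
\bibitem[LPT]{LPT} F. Loray, J. V. Pereira and F. Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. 213 (2018).
\bibitem[Pe]{Per} J. V. Pereira, \emph{Closed meromorphic $1$-forms}, arXiv:2206.09745.
\bibitem[PS]{PS} J. V. Pereira and C. Spicer, \emph{Hypersurfaces quasi-invariant by codimension one foliations}, Math. Ann. 378 (2020); arXiv:1804.08165.
\bibitem[Sc]{Sch} G. Scheja, \emph{Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen}, Math. Ann. 144 (1961).
\bibitem[Se]{Sei} A. Seidenberg, \emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. 90 (1968).
\end{thebibliography}
\end{document}
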